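\documentclass[12pt,letterpaper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Rooted $C_5$-Minors and $K_5$-Minors in Large 7-Connected Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is $C_5$-minor-linked if it has a $C_5$-minor rooted at any five vertices in any prescribed cyclic order. Du, Li and Yu proved that 10-connected graphs have this property, and a theorem of Dvo\v{r}\'ak lowers 10 to 8. We show that, with finitely many possible exceptions, every 7-connected graph is $C_5$-minor-linked, and even has a $K_5$-minor rooted at any five vertices. The number 7 is best possible. The proof shows that any exception yields a 7-connected graph that has no $K_7$-minor and is not two-apex. By a recent theorem of Erginsoy, there are only finitely many such graphs.
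\end{abstract}

\section{Introduction}

All graphs are finite and simple. Let $G$ be a graph. We write $N_G(S)$ for the neighborhood of a set $S\subseteq V(G)$ and $d_G(v)$ for the degree of a vertex $v$, omitting the subscript when the graph is understood. A set $S$ is \emph{connected} if $G[S]$ is connected, and two disjoint sets are \emph{adjacent} if some edge joins them. For $X\subseteq V(G)$, a \emph{separation} of $(G,X)$ is a pair $(A,B)$ with $A\cup B=V(G)$ and $X\subseteq A$ such that no edge joins $A\setminus B$ to $B\setminus A$. Its \emph{order} is $|A\cap B|$.

Let $X=\{x_1,\ldots,x_k\}$ be a set of $k\ge3$ vertices, called \emph{roots}, and consider disjoint connected sets $X_1,\ldots,X_k$ with $x_i\in X_i$ for $i\in[k]$. If these sets can be chosen pairwise adjacent, then $(G,X)$ has a \emph{$K_k$-minor}. If they can be chosen with $X_i$ adjacent to $X_{i+1}$ for all $i$ (modulo $k$), then $(G,x_1\ldots x_k)$ has a \emph{$C_k$-minor}. Following Du, Li and Yu \cite{DLY}, we call $G$ \emph{$C_k$-minor-linked} if the latter holds for every sequence of $k$ distinct vertices. A $K_k$-minor of $(G,X)$ provides a $C_k$-minor for every ordering of $X$ at once.

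For four roots, the obstructions were described by Robertson, Seymour and Thomas \cite{RST} and by Fabila-Monroy and Wood \cite{FW}. No such description is known for five roots, and the known results rest on edge density. Du, Li and Yu \cite{DLY} used the method of Thomas and Wollan \cite{TW} to show that 10-connected graphs are $C_5$-minor-linked. Dvo\v{r}\'ak \cite{Dv} then proved that every 5-connected graph with $n$ vertices and at least $4n-10$ edges has a $K_5$-minor rooted at any five vertices. Hence connectivity 8 suffices.

Connectivity 6 does not suffice, even for large graphs, as the following standard example shows (see \cite{Dv}). Take an arbitrarily large 5-connected plane graph with a facial cycle $x_1x_3x_2x_4x_1$, and add a vertex $x_5$ adjacent to all its vertices. The resulting graph $G$ is 6-connected. Since $G-x_5$ has no disjoint paths from $x_1$ to $x_2$ and from $x_3$ to $x_4$, there is no $C_5$-minor in $(G,x_1x_2x_3x_4x_5)$. If all other faces are triangles, then $G$ has $4n-11$ edges. A 7-connected graph may have only $7n/2$ edges, so its density alone cannot decide the remaining case. We settle this case for all large graphs.

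\begin{theorem}\label{thm:large}
There is an integer $N$ such that, for every $7$-connected graph $G$ with at least $N$ vertices and every $X\subseteq V(G)$ with $|X|=5$, $(G,X)$ has a $K_5$-minor. In particular, all $7$-connected graphs with at least $N$ vertices are $C_5$-minor-linked.
\end{theorem}

Theorem~\ref{thm:large} follows from a statement about graphs of every order. A graph is \emph{two-apex} if it can be made planar by deleting at most two vertices. Given $(G,X)$ and $x\in X$, let $G_x$ be obtained from $G$ by adding all missing edges between $x$ and $X\setminus\{x\}$.

\begin{theorem}\label{main}
Let $G$ be a $7$-connected graph and let $X\subseteq V(G)$ with $|X|=5$. If $(G,X)$ has no $K_5$-minor then, for some $x\in X$, the graph $G_x$ has no $K_7$-minor and is not two-apex.
\end{theorem}

Kawarabayashi and Mohar \cite[Conjecture 8.3]{KM} conjectured that every 7-connected graph with no $K_7$-minor is two-apex. For large graphs this was announced by Norin and Thomas, and it is proved in a recent preprint of Erginsoy.

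\begin{theorem}[Erginsoy {\cite[Theorem 1.1]{Er}}]\label{thm:Er}
There is an integer $N$ such that every $7$-connected graph with at least $N$ vertices and no $K_7$-minor is two-apex.
\end{theorem}

\noindent\textit{Proof of Theorem \ref{thm:large} assuming Theorem \ref{main}}.
Take $N$ from Theorem~\ref{thm:Er}. For each $x\in X$, the graph $G_x$ is 7-connected and has at least $N$ vertices, so it has a $K_7$-minor or is two-apex. By Theorem~\ref{main}, $(G,X)$ has a $K_5$-minor. \qed

\medskip

We have not been able to remove the assumption on the order from Theorem~\ref{thm:large}. By Theorem~\ref{main}, the conjecture of Kawarabayashi and Mohar would remove it. By Dvo\v{r}\'ak's theorem, any exception has at least 22 vertices.

We prove Theorem~\ref{main} in two steps. In Section~\ref{sec2} we turn a $K_7$-minor of $G_x$ into a rooted $K_5$-minor that uses none of the added edges. In Section~\ref{sec3} we assume that all five graphs $G_x$ are two-apex. The added edges then force all roots in the planar part of $G$ onto one face, and we build the minor starting from that face.

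\section{Graphs with a $K_7$-minor}\label{sec2}

We adapt the contraction argument by which Robertson and Seymour \cite{RS} link prescribed vertices to a large clique minor. Our clique minor is much smaller than theirs, so we must also keep track of some adjacencies between the roots. This is the purpose of (P3) and (P4) below.

Let $G$ be a graph and let $X\subseteq V(G)$ with $|X|=5$. Consider a partition of $V(G)$ into nonempty parts $V_1,\ldots,V_7$ with $V_1\cap X\neq\emptyset$. Call a part \emph{free} if it is disjoint from $X$, and let $F$ be the union of the free parts. The partition is \emph{admissible} for $(G,X)$ if
\begin{itemize}
\item[(P1)] every free part is connected and is adjacent to every other part, and if $V_i$ is not free then every component of $G[V_i]$ meets $X$;
\item[(P2)] no separation $(A,B)$ of $(G,X)$ of order at most 4 has a free part contained in $B\setminus A$;
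\item[(P3)] $V(G)\setminus(F\cup V_1)$ is contained in one component of $G-F$; and
\item[(P4)] some part contains two adjacent roots, or $V_2,\ldots,V_7$ are pairwise adjacent.
\end{itemize}

\begin{lemma}\label{partition}
If $(G,X)$ has an admissible partition, then $(G,X)$ has a $K_5$-minor.
\end{lemma}

\begin{proof}
Let $(G,X)$ be a counterexample with $|V(G)|$ minimum, and let $V_1,\ldots,V_7$ be an admissible partition.

\medskip
{\it Claim} 1. Every edge with both ends in the same part has both ends in $X$.

Suppose that $u,v$ are adjacent and lie in the same part, and that $v\notin X$. Contract $uv$ and call the new vertex $u$. The resulting partition of $V(G/uv)$ satisfies (P1), (P3) and (P4). Since $(G/uv,X)$ has no $K_5$-minor, minimality shows that (P2) fails. Undoing the contraction, and using (P2) for $(G,X)$, we obtain a separation $(A,B)$ of $(G,X)$ such that $S:=A\cap B$ has size 5, $u,v\in S$, and $B\setminus A$ contains a free part. As $v\in S\setminus X$, some root lies in $A\setminus B$.

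There are five disjoint paths from $X$ to $S$ in $G[A]$. Otherwise, Menger's theorem gives a separation $(A_0,B_0)$ of $(G[A],X)$ of order at most 4 with $S\subseteq B_0$, and $(A_0,B_0\cup B)$ violates (P2). By (P1), every vertex of $G$ has a path to $X$, and hence to $S$. So every component of $G[A]$ meets $S$. We can therefore extend the five paths to a partition of $A$ into five connected sets, each containing one vertex of $X$ and one vertex of $S$. Contract each of these sets to its vertex in $S$, and call the resulting graph $G'$. Then $G'$ consists of $G[B]$ and possibly some further edges inside $S$. Moreover, $|V(G')|<|V(G)|$, and $(G',S)$ has no $K_5$-minor.

We obtain a contradiction by showing that the sets $V_i':=V_i\cap B$ form an admissible partition for $(G',S)$. They are nonempty, because a free part in $B\setminus A$ is adjacent to all other parts. Suppose that a component of $G[V_i']$ avoids $S$. Then it lies in $B\setminus A$, so it is a component of $G[V_i]$ that avoids $X$. By (P1), $V_i$ is free and is the vertex set of this component. Thus the free parts of the new partition are exactly the old free parts contained in $B\setminus A$, the part $V_1'$ meets $S$, and (P1) holds.

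If a separation $(A',B')$ of $(G',S)$ violated (P2), then the separation $(A\cup A',B')$ of $(G,X)$, which has the same order, would violate (P2) as well. The edge $uv$ gives (P4).

For (P3), let $F'\subseteq F$ be the union of the new free parts. The set $V(G)\setminus(F'\cup V_1)$ consists of $V(G)\setminus(F\cup V_1)$ and some old free parts. By (P1) and (P3), it is contained in one component of $G-F'$. Since $G'-F'$ arises from $G-F'$ by contracting connected sets, $B\setminus(F'\cup V_1')$ is contained in one component of $G'-F'$. This proves Claim 1.

\medskip
By Claim 1 and (P1), the free parts are single vertices and the other parts partition $X$. Let $m:=|F|$. Then $F$ is a clique, $X$ is divided into $7-m$ parts, and every vertex of $F$ has a neighbor in each of these parts. In particular, $m\ge2$, and a root that forms a part by itself is adjacent to all vertices of $F$.

\medskip
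{\it Claim} 2. Every set of at most $m$ roots can be matched into $F$.

Let $Y\subseteq X$ with $F\not\subseteq N(Y)$. Then $(X\cup N(Y),V(G)\setminus Y)$ is a separation of $(G,X)$ of order $5-|Y|+|N(Y)\cap F|$, and this order is at least 5 by (P2). Hence $|N(Y)\cap F|\ge\min\{|Y|,m\}$ for all $Y\subseteq X$, and Claim 2 follows from Hall's theorem.

\medskip
If $m\ge5$, then a matching of $X$ into $F$ gives a $K_5$-minor in $(G,X)$. If $m=4$, then some root forms a part by itself, and it suffices to match the other four roots into $F$. If $m=2$, then every root forms a part by itself. In this case four roots are pairwise adjacent by (P4), and we add a vertex of $F$ to the fifth root.

So $m=3$, and the parts in $X$ are $\{s,t\},\{y_1\},\{y_2\},\{y_3\}$, where we may assume that neither $\{y_1\}$ nor $\{y_2\}$ is $V_1$. If two of $y_1,y_2,y_3$ are adjacent, then we match the other three roots into $F$ and obtain a $K_5$-minor. Hence $\{y_1,y_2,y_3\}$ is independent, and $st\in E(G)$ by (P4).

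By Claim 2, $s$ and $t$ have distinct neighbors in $F$, and the third vertex of $F$ is adjacent to $s$ or $t$. So by symmetry we may write $F=\{f_1,f_2,f_3\}$ with $sf_1,sf_2,tf_3\in E(G)$. If $sy_i\in E(G)$, where $\{i,j,k\}=[3]$, then
\[
\{s\},\quad\{y_i\},\quad\{y_j,f_1\},\quad\{y_k,f_2\},\quad\{t,f_3\}
\]
give a $K_5$-minor in $(G,X)$. Thus $s$ is adjacent to none of $y_1,y_2,y_3$. By (P3), $y_1$ and $y_2$ lie in the same component of $G[X]$, so both are adjacent to $t$. Now
\[
\{t\},\quad\{y_1\},\quad\{s,f_1\},\quad\{y_2,f_2\},\quad\{y_3,f_3\}
\]
give a $K_5$-minor in $(G,X)$, a contradiction.
\end{proof}

\begin{corollary}\label{star}
Let $G$ be a $5$-connected graph, let $X\subseteq V(G)$ with $|X|=5$, and let $x\in X$. If $G_x$ has a $K_7$-minor, then $(G,X)$ has a $K_5$-minor.
\end{corollary}

\begin{proof}
Since $G_x$ is connected, $V(G)$ can be partitioned into sets $V_1,\ldots,V_7$ that are connected and pairwise adjacent in $G_x$, with $x\in V_1$. Every added edge is incident with $x$, so $V_2,\ldots,V_7$ are connected and pairwise adjacent in $G$. This gives (P3) and (P4). Every added edge has both ends in $X$, which gives (P1). Finally, (P2) holds because $G$ is 5-connected. So Lemma~\ref{partition} applies.
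\end{proof}

\section{Two-apex graphs}\label{sec3}

We use the following classical facts about a 3-connected plane graph $H$ (see \cite{Tu}). Its facial cycles are exactly its induced cycles $C$ for which $H-V(C)$ is connected. In particular, they do not depend on the drawing. Two distinct facial cycles share at most two vertices, and if they share two then these are adjacent.

Euler's formula gives $\sum_v(6-d_H(v))=12+2\sum_C(|C|-3)$, where $C$ runs over the facial cycles and $|C|$ is the length of $C$. Hence, for any facial cycles $C$ and $C'$, possibly equal,
\begin{equation}\label{euler}
\sum_{v\in V(H)}(6-d_H(v))\ \ge\ 6+2\max\{|C|,|C'|\}\ \ge\ |C|+|C'|+6 .
\end{equation}
Suppose that $H$ is 5-connected, and let $D(H)$ be its set of vertices of degree 5. Then \eqref{euler} yields
\begin{equation}\label{many}
|D(H)|\ \ge\ |C|+|C'|+6\ \ge\ 12 .
\end{equation}
Moreover, $H$ contains neither $K_4$ nor $K_{2,3}$ as a subgraph. Indeed, some face of such a subgraph would contain a vertex of $H$, and the boundary of that face would be a separating cycle of length at most 4.

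\begin{lemma}\label{delete}
Let $C$ and $C'$ be facial cycles of a $5$-connected plane graph $H$. Then $H-V(C)$ is $3$-connected and $H-V(C\cup C')$ is connected.
\end{lemma}

\begin{proof}
By \eqref{many}, $H':=H-V(C)$ has at least nine vertices. Suppose that $H'-T$ is disconnected, where $|T|\le2$. Since $H$ is 5-connected, every component of $H'-T$ has at least three neighbors on $C$. Choose a component $K$ of $H'-T$ and a subpath $P$ of $C$ containing all neighbors of $K$ on $C$, such that $P$ is as short as possible. Then both ends of $P$ and some internal vertex of $P$ are neighbors of $K$.

The neighbors of $K$ divide $C$ into edge-disjoint paths. By planarity, each other component of $H'-T$ has all its neighbors on $C$ in one of these paths. By the choice of $K$ and $P$, that path is not contained in $P$. So no other component is adjacent to an internal vertex of $P$. As $C$ is induced, $T$ and the two ends of $P$ separate $K$ from the other components in $H$, a contradiction. Thus $H'$ is 3-connected.

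The set $V(C')\setminus V(C)$ lies on a facial cycle $C''$ of $H'$. The graph $H'-V(C'')$ is connected, and every vertex of $C''$ has a neighbor in it. Hence $H-V(C\cup C')$ is connected.
\end{proof}

In our application, the vertices of $D(H)$ are adjacent to both deleted vertices. The next lemma links the roots to $D(H)$ so that three of the resulting sets form a triangle.

\begin{lemma}\label{triangle}
Let $H$ be a $5$-connected plane graph, let $D=D(H)$, and let $x_1,\ldots,x_r$ be distinct vertices of a facial cycle $C$, where $3\le r\le5$. Then there are disjoint connected sets $X_1,\ldots,X_r$, three of which are pairwise adjacent, such that $x_i\in X_i$ and $X_i\cap D\ne\emptyset$ for all $i\in[r]$. If $r=3$, they can be chosen to avoid some vertex of $D$.
\end{lemma}

\begin{proof}
Assume that $x_1,\ldots,x_r$ occur on $C$ in this cyclic order, and read indices modulo $r$. Let $D':=D\setminus V(C)$. By \eqref{many}, $|D'|\ge9$.

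\medskip
{\it Claim} 1. There are disjoint paths $P_1,\ldots,P_r$ such that $P_i$ runs from $x_i$ to $D'$, contains only one vertex of $D'$, and meets $C$ in a subpath of $C$.

Direct the edges between $V(C)$ and $V(H)\setminus V(C)$ away from $C$, and allow both directions on all other edges. Since $C$ is induced, it suffices to find $r$ disjoint directed paths from $\{x_1,\ldots,x_r\}$ to $D'$. By Menger's theorem, we need only show that each set $T$ with $|T|<r$ is avoided by one such path. Choose $x_i\notin T$ and $d\in D'\setminus T$.

Suppose that $|T\setminus V(C)|\le2$. Then $H-(V(C)\cup T)$ is connected by Lemma~\ref{delete}. It contains $d$, and it contains a neighbor of $x_i$, because $x_i$ has at least three neighbors outside $C$. This gives the path. Otherwise $|T\cap V(C)|\le1$, so $C-T$ is connected. In this case take a shortest path from $V(C)\setminus T$ to $d$ in the connected graph $H-T$, and join $x_i$ to its first vertex within $C-T$. This proves Claim 1.

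\medskip
Partition $V(C)$ into vertex sets $Y_1,\ldots,Y_r$ of subpaths of $C$, with $V(P_i\cap C)\subseteq Y_i$. Then $Y_i$ is adjacent to $Y_{i+1}$ for all $i$. If $r=3$, the sets $Y_i\cup V(P_i)$ are as required, since they contain only three vertices of $D'$. So let $r\in\{4,5\}$, and suppose that the lemma fails.

By a \emph{system} we mean disjoint connected sets $W_1,\ldots,W_r$ with $Y_i\subseteq W_i$ and $W_i\cap D\ne\emptyset$ for all $i$. Consecutive sets in a system are adjacent. As $r\le5$, any further adjacency would give three pairwise adjacent sets. Hence
\begin{equation}\label{nochord}
\text{in every system, only consecutive sets are adjacent.}
\end{equation}
Extend the sets $Y_i\cup V(P_i)$ to a system $X_1,\ldots,X_r$ that partitions $V(H)$.

\medskip
{\it Claim} 2. There is a facial cycle $C'\ne C$ such that, for all $i\in[r]$, the set $A_i:=X_i\cap V(C')$ is nonempty, connected, and adjacent to $A_{i+1}$.

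Give weight $1$ to a step along an edge from $X_i$ to $X_{i+1}$, weight $-1$ to the reverse step, and weight $0$ to a step inside a set $X_i$. By \eqref{nochord}, every step receives a weight. Traverse each facial cycle with its face on the left. Every edge is then used once in each direction, so the weights of the facial cycles sum to $0$. The weight of $C$ is $\pm r$, so some other facial cycle $C'$ has nonzero weight. The weight of a cycle that misses some $X_i$ telescopes to $0$. Hence every $A_i$ is nonempty.

Both $X_i$ and $V(H)\setminus X_i$ are connected, so by planarity $A_i$ is the vertex set of a subpath of $C'$. By \eqref{nochord}, the two subpaths next to it on $C'$ are those on $A_{i-1}$ and $A_{i+1}$. This proves Claim 2.

\medskip
For each $i$, let $S_i$ be a shortest path from $Y_i$ to $A_i$ in $H[X_i]$, and put $Z_i:=Y_i\cup V(S_i)\cup A_i$. Let $T_i$ be a shortest path from $Z_i$ to $D$ in $H[X_i]$, and let $t_i$ be its only vertex in $Z_i$. These paths may be trivial. The sets $W_i:=Z_i\cup V(T_i)$ form a system.

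Let $I:=\{j\in[r]:Y_j\cap A_j=\emptyset\}$. Since $C$ and $C'$ share at most two vertices, $I\neq\emptyset$. For $j\in I$, the set $U_j:=Z_j\setminus A_j$ is connected and contains $Y_j$. For $i\notin I$, we have $Z_i\subseteq V(C\cup C')$.

\medskip
{\it Claim} 3. For $j\in I$, every path from $U_j$ to $D$ meets $A_j\cup\bigcup_{i\ne j}W_i$. In particular, $U_j\cap D=\emptyset$ and $t_j\in A_j$.

Suppose that such a path $R$ avoids this set. Replace $W_j$ by $U_j\cup V(R)$ and $W_{j-1}$ by $W_{j-1}\cup A_j$. In the resulting system, the sets with indices $j-1$ and $j+1$ are adjacent, contrary to \eqref{nochord}. The last two assertions follow by considering trivial paths and the path $T_j$.

\medskip
Let $H^*:=H-V(C\cup C')$. It is connected by Lemma~\ref{delete}, and it contains a vertex of $D$ by \eqref{many}. For $j\in I$, the vertex $x_j$ has degree at least 3 in the 3-connected graph $H-V(C')$ and has only two neighbors on $C$. So $x_j$ has a neighbor in $H^*$.

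Consequently, there is a path from $\bigcup_{j\in I}U_j$ to $D\cup\bigcup_iV(T_i)$ all of whose vertices, except possibly the first, lie in $H^*$. Let $R$ be a shortest such path, say from $U_j$ to a vertex $w$. By Claim 3, $R$ is nontrivial and $w\notin\bigcup_iZ_i$. By minimality, no internal vertex of $R$ lies in $\bigcup_iW_i$.

If $w$ lies on none of the paths $T_i$, then $R$ contradicts Claim 3. So $w\in V(T_i)\setminus\{t_i\}$ for some $i$. Let $R'$ be obtained by following $R$ to $w$ and then following $T_i$ to its end in $D$. Applying Claim 3 to $R'$ shows that $i\ne j$. Adding $V(R)\setminus\{w\}$ to $W_j$ makes $W_j$ adjacent to $W_i$, so $i\in\{j-1,j+1\}$ by \eqref{nochord}. By symmetry, let $i=j-1$. Now exchange the paths to $D$, replacing $W_j$ and $W_{j-1}$ by
\[
U_j\cup V(R')\qquad\text{and}\qquad Z_{j-1}\cup A_j\cup V(T_j),
\]
respectively. The second set is connected, because $A_{j-1}$ is adjacent to $A_j$ and $t_j\in A_j$. The two sets are disjoint from each other and from the remaining sets, so we again have a system. Since $A_j$ is adjacent to $A_{j+1}$, the sets with indices $j-1$ and $j+1$ are adjacent, contrary to \eqref{nochord}.
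\end{proof}

Two further observations will place the roots on a common face.

\begin{lemma}\label{unique}
A $7$-connected graph $G$ has at most one set $P\subseteq V(G)$ such that $|P|\le2$ and $G-P$ is planar. If $P$ is such a set, then $|P|=2$, $G-P$ is $5$-connected, and every vertex of $D(G-P)$ is adjacent to both vertices of $P$.
\end{lemma}

\begin{proof}
The second sentence holds because $G$ is 7-connected and every planar graph has a vertex of degree at most 5. Suppose that $P$ and $P'$ are two different such sets. By \eqref{many}, the two vertices of $P'$ have at least twelve common neighbors. Since $G-P$ contains no $K_{2,3}$, the sets $P$ and $P'$ intersect. Write $P=\{p,q\}$ and $P'=\{p',q\}$.

The graph $J:=G-\{p,p',q\}$ is 4-connected and planar, and it remains planar when either $p$ or $p'$ is put back. So $J$ has facial cycles $C$ and $C'$ that contain the neighbors in $J$ of $p$ and of $p'$, respectively. Every vertex of $G-q$ has degree at least 6, and hence
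\[
\sum_{v\in V(J)}(6-d_J(v))\le|C|+|C'| .
\]
This contradicts \eqref{euler}.
\end{proof}

\begin{lemma}\label{face}
Let $H$ be a $5$-connected plane graph and let $Y\subseteq V(H)$ with $|Y|\ge3$. If every two vertices of $Y$ lie on a common facial cycle, then some facial cycle contains $Y$.
\end{lemma}

\begin{proof}
Suppose first that no facial cycle contains all three of the vertices $u,v,w\in Y$. For each nonadjacent pair among them, draw a new edge inside a face incident with that pair. Different pairs use different faces, so we obtain a 5-connected plane graph. In this graph the triangle $uvw$ is not separating, so it bounds a face. That face is contained in a face of $H$ incident with $u$, $v$ and $w$, a contradiction.

Thus every three vertices of $Y$ lie on a facial cycle. Let $C$ be one containing distinct $u,v,w\in Y$, and suppose that $z\in Y\setminus V(C)$. No facial cycle contains all of $u,v,w,z$, as it would share three vertices with $C$. So the four triples in $\{u,v,w,z\}$ lie on four distinct facial cycles. Each pair of these vertices lies on two of the cycles, and is therefore adjacent. But $H$ contains no $K_4$.
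\end{proof}

It remains to assemble the proof of Theorem~\ref{main}. Suppose that $(G,X)$ has no $K_5$-minor and that, for every $x\in X$, the graph $G_x$ has a $K_7$-minor or is two-apex. By Corollary~\ref{star}, every $G_x$ is two-apex. A set whose deletion makes $G_x$ planar also makes $G$ planar. So by Lemma~\ref{unique}, there is a single pair $\{p,q\}$ such that $G_x-\{p,q\}$ is planar for all $x\in X$. Fix a plane drawing of the 5-connected graph $H:=G-\{p,q\}$, and write $X\setminus\{p,q\}=\{x_1,\ldots,x_r\}$, where $3\le r\le5$.

For $i\neq j$, the graph $H+x_ix_j$ is planar, so $x_i$ and $x_j$ lie on a common facial cycle of $H$. By Lemma~\ref{face}, one facial cycle contains $x_1,\ldots,x_r$. Take sets $X_1,\ldots,X_r$ from Lemma~\ref{triangle}, relabeled so that $X_1,X_2,X_3$ are pairwise adjacent. Each $X_i$ meets $D(H)$, so it is adjacent to both $p$ and $q$ by Lemma~\ref{unique}. We choose two more sets as follows.
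\begin{itemize}
\item If $r=5$, take $X_4\cup\{p\}$ and $X_5\cup\{q\}$.
\item If $r=4$, assume by symmetry that $p\in X$, and take $\{p\}$ and $X_4\cup\{q\}$.
\item If $r=3$, then $p,q\in X$. Choose $d\in D(H)\setminus(X_1\cup X_2\cup X_3)$, and take $\{p\}$ and $\{q,d\}$.
\end{itemize}
In each case, these two sets together with $X_1,X_2,X_3$ give a $K_5$-minor in $(G,X)$, a contradiction. \qed

\end{document}
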